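# Flat unitary bundles above the Ramanujan bound on surfaces with an arbitrary metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed orientable surface of genus at least two, with any Riemannian metric, carries irreducible flat unitary bundles of every large rank whose lowest eigenvalue exceeds the bottom of the spectrum of the universal cover. The excess is bounded below independently of the rank. For a general surface, this threshold had previously been reached only up to an arbitrarily small loss. The result holds in every dimension, for normal covers whose deck group is a surface group.

The bundles approximate a deformation of the regular representation inside the reduced $C^*$-algebra. One deformation serves all metrics, and no curvature assumption is needed.

## 1. Introduction

A unitary representation of the fundamental group of a closed surface defines a flat bundle, and hence a twisted Laplacian. The new spectrum of a finite cover is the spectrum of such an operator. The natural benchmark for its lowest eigenvalue is the bottom $\lambda_*$ of the spectrum of the universal cover, which equals $1/4$ in curvature $-1$. By analogy with graphs, we call $\lambda_*$ the *Ramanujan bound*. For graphs the benchmark can be met exactly. Marcus, Spielman and Srivastava [MSS] showed that every finite graph has a signing with no eigenvalue above the spectral radius of its universal cover, and Hall, Puder and Sawin [HPS] treated covers of every degree.

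For surfaces, the general results lose an $\varepsilon$. Hide and Magee [HM] obtained $1/4-\varepsilon$ for random covers of a cusped hyperbolic surface, and Zargar [Z] and Hide [Hi] did so for random flat unitary bundles. Closed hyperbolic surfaces were treated by Louder and Magee [LM], by Magee, Puder and van Handel [MPH] and, with a polynomial rate, by Hide, Macera and Thomas [HMT]. Hide, Moy and Naud [HMN] obtained $\lambda_*-\varepsilon$ in variable negative curvature, and Ballmann, Mondal and Polymerakis [BMoP] considered more general manifolds. The limiting object in these works is the regular representation, whose spectrum begins exactly at $\lambda_*$.

Much less is known without the $\varepsilon$. It had been asked repeatedly whether every hyperbolic surface has a double cover, that is, a flat real line bundle, with no new eigenvalue below $1/4$. Hatcher and Petri [HP] found open sets of surfaces where this holds, and open sets where it fails. Their counterexamples obstruct every flat line bundle. He, Sun and Wu [HSW] proved that more than $83\%$ of Weil–Petersson random surfaces of large genus satisfy $\lambda_1>1/4$. These works leave open whether, on a *prescribed* surface, some bundle of finite rank meets the bound.

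We answer this question for every metric by changing the limiting object. Short loops with trivial holonomy worsen the spectral gap, as quantified for graphs by Abért, Glasner and Virág [AGV]. We therefore deform the regular representation so that one closed curve acquires a negative trace. The paper makes three contributions.

1. **Bundles above the Ramanujan bound.** We obtain $\lambda_*+\delta$ in every large rank, with $\delta>0$ fixed.
2. **A deformation of the regular representation.** We construct it in a Banach algebra of exponentially decaying series, and approximate it in norm by exact finite-dimensional representations.
3. **A first variation inequality at the edge of the spectrum.** We show that all approximate ground states carry a flux of the same sign around a given closed curve. The proof uses neither a trace formula nor Green function estimates.

## 2. Main results

Throughout,
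$$\Gamma=\langle a_1,b_1,\dots,a_{\mathsf g},b_{\mathsf g}\mid r\rangle,\qquad r=[a_1,b_1]\cdots[a_{\mathsf g},b_{\mathsf g}],\qquad \mathsf g\ge2 .$$
We write $\mathcal S$ for the set of generators, $|g|$ for word length and $B_R$ for the ball of radius $R$. The left regular representation is $\pi_0$, and $\|x\|_{\rm red}=\|\pi_0(x)\|$. Constants denoted by $C$ may change from line to line.

### 2.1 Bundles above the Ramanujan bound

Let $M$ be a closed Riemannian manifold and $\widehat M\to M$ a connected normal covering with deck group $\Gamma$. Given a unitary representation $\sigma$ of $\Gamma$ on a Hilbert space $H$, a *$\sigma$-section* is a map $F:\widehat M\to H$ with $F(gx)=\sigma(g)F(x)$. Set
$$\lambda_0(\sigma)=\inf_{F\ne0}\frac{\int_M|dF|^2}{\int_M|F|^2}.$$
The number $\lambda_*:=\lambda_0(\pi_0)$ is the bottom of the spectrum of $\widehat M$.

**Theorem 2.1.** *There exist $\delta>0$ and $N_0$ such that, for every $N\ge N_0$, some irreducible representation $\sigma_N:\Gamma\to\mathsf U(N)$ satisfies*
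$$\lambda_0(\sigma_N)\ge\lambda_*+\delta .$$

**Corollary 2.2.** *A closed connected Riemannian surface carries a flat unitary bundle of finite rank whose lowest eigenvalue is strictly above the bottom of the spectrum of its universal cover if and only if it is not a sphere.*

On a hyperbolic surface, all spectral zeros of the Selberg zeta functions twisted by these $\sigma_N$ therefore lie on the critical line. In higher dimension, $\lambda_*$ is also the bottom of the spectrum of the universal cover whenever $\pi_1(\widehat M)$ is amenable [BMaP]. This applies, for instance, to circle bundles over surfaces with any metric.

The constant $\delta$ must depend on $M$, because $\lambda_0(\sigma)$ is at most the Dirichlet eigenvalue of any embedded ball. Our proof gives no explicit value of $\delta$. It also does not produce permutation representations, so we make no claim about finite covers.

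### 2.2 A deformation of the regular representation

In Section 3 we define an explicit cocycle $c:\Gamma\to C^*_{\rm red}(\Gamma)$ attached to a primitive element $\gamma\in\Gamma$.

**Theorem 2.3.** *There are $t_0>0$ and homomorphisms $\pi_t$, $0<t\le t_0$, from $\Gamma$ to the unitary group of $C^*_{\rm red}(\Gamma)$ with the following properties.*

1. *For each $g\in\Gamma$, $\ \pi_t(g)=(1+t\,c(g))\,\pi_0(g)+O(t^2)$ in norm.*
2. *For each $t$ and all large $N$ there are irreducible representations $\sigma_N:\Gamma\to\mathsf U(N)$ such that*
$$\limsup_{N\to\infty}\|\sigma_N(z)\|\le\|\pi_t(z)\|\qquad\text{for all }z\in\mathbb C[\Gamma].\tag{2.1}$$

The canonical trace of $\pi_t(\gamma)$ is $-t+O(t^2)$. Other deformations of the regular representation are studied by Gamm and Thom [GT], and perturbations of tracial representations of surface groups by Gao, Ioana and Vigdorovich [GIV]. Here the essential point is the norm bound (2.1).

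### 2.3 The first variation of the bottom of the spectrum

**Theorem 2.4.** *For every covering $\widehat M\to M$ as above, there are $b>0$ and $t_M>0$ such that $\lambda_0(\pi_t)\ge\lambda_*+bt$ for $0<t\le t_M$.*

The number $\lambda_*$ is not an isolated eigenvalue, so ordinary perturbation theory does not apply. We must control all sequences of approximate ground states at once.

### 2.4 Organization of the paper

Section 3 constructs $\pi_t$ and Section 4 approximates it by matrices; together they prove Theorem 2.3. Section 5 proves Theorem 2.4. Section 6 deduces Theorem 2.1 and its corollary. Appendix A contains the random matrix input, and Appendix B lists the notation.

## 3. Deforming the regular representation

We first introduce an algebra in which averaging over conjugations has a spectral gap. We then write down an infinitesimal deformation, and integrate it by correcting its second order defect.

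### 3.1 An algebra of decaying series

The group $\Gamma$ has the rapid decay property [J]: there are $\nu\ge1$ and $C$ such that
$$\|x\|_{\rm red}^2\le C\sum_g(1+|g|)^{2\nu}|x_g|^2 .\tag{3.1}$$
For a small $\kappa>0$, put $\omega(g)=(1+|g|)^\nu e^{\kappa|g|}$. Let $\mathcal A$ be the space of series $x=\sum x_g\,g$ with $\|x\|_{\mathcal A}:=\|\omega x\|_{\ell^2}<\infty$.

As in Lafforgue's argument [La], the inequality
$$\omega(gh)\le2^\nu\big(\omega(g)e^{\kappa|h|}+e^{\kappa|g|}\omega(h)\big)$$
and (3.1) give $\|xy\|_{\mathcal A}\le C\|x\|_{\mathcal A}\|y\|_{\mathcal A}$. After rescaling the norm, $\mathcal A$ is a Banach $*$-algebra that embeds continuously in $C^*_{\rm red}(\Gamma)$. It carries the trace $\tau(x)=x_e$, and
$$\|x-x\mathbf 1_{B_R}\|_{\rm red}\le Ce^{-\kappa R}\|x\|_{\mathcal A}.\tag{3.2}$$

For a tuple $u=(u_s)_{s\in\mathcal S}$ of unitaries in a $*$-algebra, define
$$P_u=\tfrac14\big(\operatorname{Ad}u_{a_1}+\operatorname{Ad}u_{a_1}^{-1}+\operatorname{Ad}u_{b_1}+\operatorname{Ad}u_{b_1}^{-1}\big).$$
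We write $P$ for this operator on $\mathcal A$ when $u_s=s$.

**Lemma 3.1.** *If $\kappa$ is small, $1-P$ is invertible on $\ker\tau\subset\mathcal A$.*

*Proof.* The free group $\langle a_1,b_1\rangle$ acts by conjugation on $\Gamma\setminus\{e\}$ with cyclic, hence amenable, stabilizers. Its representation on $\ell^2(\Gamma\setminus\{e\})$ is thus weakly contained in its regular representation. By Kesten's formula [K], $P$ has norm at most $\sqrt3/2$ on this space.

The weight $(L+|g|)^\nu e^{\kappa|g|}$ defines an equivalent norm on $\mathcal A$. Conjugation by a generator changes this weight by a factor at most $\vartheta=(1+2/L)^\nu e^{2\kappa}$. Since $P$ has nonnegative entries, its norm on $\ker\tau$ for the new weight is at most $\vartheta\sqrt3/2$. This is less than $1$ for $L$ large and $\kappa$ small. ∎

### 3.2 The infinitesimal deformation

Realize $\Gamma$ as a cocompact group of isometries of $\mathbb H^2$, and fix $o\in\mathbb H^2$. This auxiliary hyperbolic structure is unrelated to the metric of $M$.

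Fix a primitive $\gamma\in\Gamma$, with translation length $\ell$ and conjugacy class $\mathcal C$. Let $\ell\,\theta(x)$ be the signed position of the orthogonal projection of $x$ on the axis of $\gamma$. Then
$$\theta\circ\gamma=\theta+1,\qquad|d\theta(x)|=\frac1{\ell\cosh d(x,\operatorname{axis}\gamma)} .$$
For $h=g\gamma g^{-1}$, put $\theta_h=\theta\circ g^{-1}$. This function is well defined up to an additive constant. Put also $d_h=d(o,\operatorname{axis}h)$.

One can choose $g$ above with $d(o,go)\le d_h+C$. Hence $|h|\le C(1+d_h)$, and at most $Ce^{d}$ elements of $\mathcal C$ have $d_h\le d$. We fix $\kappa$ so small that Lemma 3.1 holds and
$$\sum_{h\in\mathcal C}\omega(h)^2e^{-2d_h}<\infty .\tag{3.3}$$

On a compact set we have $|d\theta_h|\le Ce^{-d_h}$. Therefore the Poincaré series
$$S(x)=\sum_{h\in\mathcal C}\big(\theta_h(x)-\theta_h(o)\big)(h-h^{-1}),\qquad A=dS=\sum_{h\in\mathcal C}d\theta_h\,(h-h^{-1})$$
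converge locally uniformly in $\mathcal A$. They take skew-adjoint values. Reindexing the sum gives $g^*A=\operatorname{Ad}(g)A$. With $c(g):=S(go)$, it follows that
$$S(gx)=c(g)+\operatorname{Ad}(g)S(x),\qquad c(gh)=c(g)+\operatorname{Ad}(g)c(h).\tag{3.4}$$

### 3.3 Flattening an approximate representation

The next lemma is a quantitative form of the classical fact that the relator map is a submersion at irreducible representations [G]. We will apply it in $\mathcal A$ and in matrix algebras.

**Lemma 3.2.** *Let $\mathcal B$ be a unital Banach algebra with an isometric involution and a continuous trace $\tau$ satisfying $\tau(x^*)=\overline{\tau(x)}$. Let $\sigma$ be a homomorphism from $\Gamma$ to its unitary group, with $\|\sigma(s)\|\le K$ for $s\in\mathcal S$. There are $c_0,C_0>0$, depending only on $K$ and $\mathsf g$, with the following property.*

*Let $(u_s)$ be unitaries with $\|u_s-\sigma(s)\|\le c_0$. Suppose that $1-P_u$ has an inverse of norm at most $\Lambda$ on $\ker\tau$, where $\Lambda\ge1$, and that*
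$$\varepsilon:=\|r(u)-1\|\le c_0\Lambda^{-2}.$$
*Then some homomorphism $\sigma'$ from $\Gamma$ to the unitary group satisfies $\|\sigma'(s)-u_s\|\le C_0\Lambda\varepsilon$ for all $s\in\mathcal S$.*

*Proof.* Along a $C^1$ path $v(t)$ near $1$, we have $\frac{d}{dt}\tau(\log v)=\tau(v'v^{-1})$. Write $u_s=e^{X_s}\sigma(s)$ with $X_s$ small, and take $v(t)=r\big((e^{tX_s}\sigma(s))_s\big)$. Every generator has total exponent zero in $r$, so the derivative vanishes. Hence $\tau(\log r(u))=0$.

Put $a=u_{a_1}$ and $b=u_{b_1}$. We replace them by $ae^X$ and $be^Y$, with $X,Y$ skew-adjoint, and keep the other generators. A direct computation gives
$$[ae^X,be^Y]=ab\,E(X,Y)\,(ba)^{-1},\qquad E(X,Y)=e^{\operatorname{Ad}(b^{-1})X}e^Ye^{-X}e^{-\operatorname{Ad}(a^{-1})Y}.$$
The new tuple therefore satisfies the relation as soon as
$$\log E(X,Y)=Z:=-\operatorname{Ad}\big((ab)^{-1}\big)\log r(u).$$
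The element $Z$ is skew-adjoint and traceless, and $\|Z\|\le C\varepsilon$.

For small $X,Y$, the element $\log E(X,Y)$ is skew-adjoint. It is traceless by the first paragraph's formula applied to $E(tX,tY)$. Write $\log E=T+Q$, where
$$T(X,Y)=(\operatorname{Ad}b^{-1}-1)X+(1-\operatorname{Ad}a^{-1})Y .$$
The remainder $Q$ vanishes at $0$, and its differential is $O(\|X\|+\|Y\|)$.

For $Z'\in\ker\tau$, set $Z''=(1-P_u)^{-1}Z'$ and
$$\Theta Z'=\big(-\tfrac14(1-\operatorname{Ad}b)Z'',\ \tfrac14(1-\operatorname{Ad}a)Z''\big).$$
Then $T\Theta Z'=(1-P_u)Z''=Z'$ and $\|\Theta\|\le C\Lambda$. Moreover, $\Theta$ preserves skew-adjointness.

Consider the map $Z'\mapsto Z-Q(\Theta Z')$ on skew-adjoint traceless elements of norm at most $2\|Z\|$. Its Lipschitz constant is at most $C\Lambda^2\varepsilon\le1/2$ when $c_0$ is small. It therefore has a fixed point $Z'$, and $(X,Y)=\Theta Z'$ solves the equation. ∎

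*Proof of Theorem 2.3(1).* Take $\mathcal B=\mathcal A$, $\sigma(s)=s$ and $u_s=e^{tc(s)}s$. The cocycle identity in (3.4) gives $r(u)=1+O(t^2)$. By Lemma 3.1, $(1-P_u)^{-1}$ is uniformly bounded on $\ker\tau$ for small $t$.

Lemma 3.2 yields a homomorphism $\pi_t$ into the unitary group of $\mathcal A$, with $\pi_t(s)=u_s+O(t^2)$. Using (3.4) again, we obtain
$$\pi_t(g)=(1+tc(g))\,g+O(t^2)\quad\text{in }\mathcal A\tag{3.5}$$
for each $g$. ∎

## 4. Finite-dimensional approximation

We substitute matrices into truncations of the series $\pi_t(s)$, and then flatten the result. Flattening in dimension $N$ costs a power of $\log N$, which the exponential decay in $\mathcal A$ will absorb. The following input is proved in Appendix A.

**Proposition 4.1.** *Put $R_N=(\log N)^{1/20}$. For all large $N$ there is a representation $\rho_N:\Gamma\to\mathsf U(N)$ such that:*

1. *$\|\rho_N(z)\|\le(1+o(1))\|z\|_{\rm red}$, uniformly over $z$ supported in $B_{R_N}$;*
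2. *the operator $P_{\rho_N}$ has norm at most $7/8$ on traceless matrices, for the Hilbert–Schmidt norm.*

*Proof of Theorem 2.3(2).* Fix a small $t$. Put $R=\sqrt{R_N}$ and
$$x_s=\pi_t(s)\mathbf 1_{B_R}\in\mathbb C[\Gamma],\qquad y_s=\rho_N(x_s).$$
By (3.2), $\|x_s-\pi_t(s)\|_{\rm red}\le Ce^{-\kappa R}$. Any fixed polynomial in the $x_s$ and $x_s^*$ is supported in $B_{R_N}$ once $N$ is large.

We apply Proposition 4.1(1) to $x_s^*x_s-1$, to $x_s-s$, and to $r(x)-1$, where inverses in $r$ are replaced by adjoints. It shows that the unitary polar factors $u_s$ of $y_s$ satisfy
$$\|u_s-y_s\|+\|r(u)-1\|\le Ce^{-\kappa R},\qquad\|u_s-\rho_N(s)\|\le Ct+o(1).$$
Choose $t_0$ so that, for large $N$, the last quantity is below both $1/100$ and the constant $c_0$ of Lemma 3.2 for $K=1$.

Then $P_u$ has Hilbert–Schmidt operator norm at most $9/10$ on traceless matrices. It is also a contraction for the matrix operator norm. Hence, in the latter norm,
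$$\|(1-P_u)^{-1}\|\le\sum_{j\ge0}\min\big(1,\sqrt N\,(9/10)^j\big)\le C\log N$$
on traceless matrices.

Since $(\log N)^2e^{-\kappa R}\to0$, Lemma 3.2 applies in $M_N(\mathbb C)$. It gives representations $\sigma_N$ with $\|\sigma_N(s)-y_s\|\to0$. The operator $P_{\sigma_N}$ still has norm less than $1$ on traceless matrices, so $\sigma_N$ is irreducible.

Finally, write $z\in\mathbb C[\Gamma]$ as a polynomial $\mathsf p$ in the generators and their adjoints. Then
$$\|\sigma_N(z)\|=\|\rho_N(\mathsf p(x))\|+o(1)\le\|\mathsf p(x)\|_{\rm red}+o(1)=\|\pi_t(z)\|+o(1).\qquad∎$$

## 5. The flux of approximate ground states

This section proves Theorem 2.4. We reduce it to the positivity of a quadratic form on approximate ground states. We then describe limits of such states by a measure on positive eigenfunctions, and show that almost every eigenfunction contributes with the same sign.

Since $\mathbb H^2$ is contractible, there is a smooth $\Gamma$-equivariant map $p:\widehat M\to\mathbb H^2$. It is proper and Lipschitz. We pull back $\theta_h$, $S$ and $A$ by $p$ without changing notation. From now on, norms and integrals on $\widehat M$ refer to its given metric. Fix a compact fundamental domain $D\subset\widehat M$ and a point $x_0\in D$, and put
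$$\widehat M_R=\{x:\ d(o,p(x))\le R\}.$$

### 5.1 Reduction to a quadratic form

A function $f$ on $\widehat M$ corresponds to the $\pi_0$-section $F(x)(g)=f(g^{-1}x)$. Define
$$q(f)=\int_{\widehat M}\big(|df|^2-\lambda_*|f|^2\big)\ge0,\qquad I(f)=2\operatorname{Re}\int_M\langle dF,AF\rangle .$$
Writing $f_g=f\circ g$, we have
$$I(f)=2\operatorname{Re}\sum_{g\in\Gamma}\sum_{h\in\mathcal C}\int_D\langle df_g,d\theta_h\rangle\,\overline{\big(f_g\circ h-f_g\circ h^{-1}\big)} .\tag{5.1}$$

**Proposition 5.1.** *There are $\eta,b_0>0$ such that $I(f)\ge b_0$ for all $f\in C_c^\infty(\widehat M)$ with $\|f\|_2=1$ and $q(f)\le\eta$.*

*Proof of Theorem 2.4, assuming Proposition 5.1.* Choose $\beta\in C^\infty_c(\widehat M)$ with $\sum_g\beta\circ g^{-1}=1$, and set
$$V_t(x)=\sum_g\beta(g^{-1}x)\,\pi_t(g)\big(1+tS(g^{-1}x)\big)\pi_0(g)^{-1}.$$
Then $V_t(gx)=\pi_t(g)V_t(x)\pi_0(g)^{-1}$. By (3.4) and (3.5), $V_t=1+tS+O(t^2)$ in $C^1$ on $D$. Since $S$ is skew-adjoint,
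$$V_t^*V_t=1+O(t^2),\qquad V_t^{-1}dV_t=tA+O(t^2).$$
By equivariance, these two estimates hold on all of $\widehat M$.

For small $t$, the map $F\mapsto V_tF$ is thus a bijection from $\pi_0$-sections to $\pi_t$-sections. When $\|f\|_2=1$,
$$\frac{\|d(V_tF)\|^2}{\|V_tF\|^2}\ge\lambda_*+q(f)+tI(f)-Ct^2\big(1+q(f)\big).$$
If $q(f)\le\eta$, the right side is at least $\lambda_*+b_0t/2$ for small $t$. If $q(f)>\eta$, the bound $|I(f)|\le C(1+q(f))$ shows that it is at least $\lambda_*+\eta/2$ for small $t$. We conclude by density of $C^\infty_c(\widehat M)$ in $H^1(\widehat M)$. ∎

The rest of the section is devoted to Proposition 5.1.

### 5.2 Limits of approximate ground states

By a *positive solution* we mean a function $k>0$ on $\widehat M$ with $\Delta k=\lambda_*k$, where $\Delta\ge0$ is the Laplacian. Positive solutions exist [S2]. By the Harnack inequality and cocompactness, they satisfy $|dk|\le Ck$. Those with $k(x_0)=1$ form a compact set $\mathcal K$ for the topology of $C^\infty_{\rm loc}$.

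The group $\Gamma$ acts on the compact space $\mathcal K\times\partial\mathbb H^2$ by
$$g\cdot(k,\xi)=\Big(\frac{k\circ g^{-1}}{k(g^{-1}x_0)},\ g\xi\Big).$$
The following construction is in the spirit of Patterson–Sullivan measures [S1].

**Lemma 5.2.** *Let $f_n\in C_c^\infty(\widehat M)$ satisfy $\|f_n\|_2=1$ and $q(f_n)\to0$. After passing to a subsequence, there is a finite nonzero measure $m$ on $\mathcal K\times\partial\mathbb H^2$ with the following properties.*

1. *For every $g\in\Gamma$ and every bounded Borel function $\Phi$,*
$$\int\Phi\,dm=\int\Phi\big(g^{-1}\cdot(k,\xi)\big)\,k(gx_0)^2\,dm .$$
2. *If $\Omega\subset\widehat M$ is open and relatively compact, and $Q$ is a bounded Hermitian form on $H^1(\Omega)$, then $\sum_gQ(f_n\circ g)\to\int Q(k)\,dm$.*
3. *For every $a\in\mathcal A$ with nonnegative coefficients, $\sum_ha_h\int k(hx_0)\,dm<\infty$.*

*Proof.* Fix $\phi\in\mathcal K$ and $\xi_0\in\partial\mathbb H^2$. Write $g^{-1}\cdot(\phi,\xi_0)=(k_g,g^{-1}\xi_0)$. Let $\alpha_n(g)$ be $\phi(gx_0)$ times the mean of $f_n/\phi$ over $gD$.

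Integration by parts gives $q(f_n)=\int\phi^2|d(f_n/\phi)|^2$. We apply the Poincaré inequality to $f_n/\phi$ on the translates of a smooth connected domain containing $\Omega\cup D\cup hD$. By Harnack, $\phi$ is comparable to $\phi(gx_0)$ on the translate by $g$. Summing over $g$ gives
$$\sum_g\|f_n\circ g-\alpha_n(g)k_g\|^2_{H^1(\Omega)}\le C_\Omega\,q(f_n),\tag{5.2}$$
$$\sum_g|\alpha_n(gh)-\alpha_n(g)k_g(hx_0)|^2\le C_h\,q(f_n).\tag{5.3}$$

Put $m_n=\sum_g|\alpha_n(g)|^2\,\delta_{(k_g,\,g^{-1}\xi_0)}$. Since $\sum_g\|f_n\circ g\|^2_{L^2(D)}=1$, inequality (5.2) bounds the mass of $m_n$ above and below for large $n$. Let $m$ be a weak limit point.

Property (2) follows from (5.2). For continuous $\Phi$, property (1) follows by substituting $gh$ for $g$ in the sum defining $m_n$ and using (5.3). It then extends to Borel functions.

By (5.3) again,
$$\int k(hx_0)\,dm=\lim_n\sum_g|\alpha_n(g)|\,|\alpha_n(gh)| .$$
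The sums on the right are coefficients of the right regular representation. Hence $\sum_ha_h\int k(hx_0)\,dm\le C\|a\|_{\rm red}\le C\|a\|_{\mathcal A}$ for finitely supported $a\ge0$. Monotone convergence gives (3). ∎

Property (1) shows that the kernel
$$K(x,y)=\int k(x)k(y)\,dm$$
satisfies $K(gx,gy)=K(x,y)$ for all $g\in\Gamma$. It also limits the growth of $k$.

**Definition 5.3.** A positive solution $k$ is *slow away from* $\xi\in\partial\mathbb H^2$ if, for every neighborhood $O$ of $\xi$ in the closed disc $\overline{\mathbb H^2}$,
$$\int_{\widehat M_R\setminus p^{-1}(O)}k^2=o(R^2)\qquad(R\to\infty).$$

**Lemma 5.4.** *For $m$-almost every $(k,\xi)$, the function $k$ is slow away from $\xi$.*

*Proof.* Denote by $[y,\xi)$ the geodesic ray from $y$ to $\xi$. For integers $T\ge1$, let $G_T(R)$ be the sum of $k(gx_0)^2$ over those $g$ for which
$$d(o,go)\le R\qquad\text{and}\qquad d\big(o,[go,\xi)\big)\le T .$$
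Apply Lemma 5.2(1) to each term. This gives
$$\int G_T(R)\,dm=\int\#\big\{g:\ d(o,go)\le R,\ d\big(g^{-1}o,[o,\xi)\big)\le T\big\}\,dm\le C_T(1+R).$$
Therefore $\sum_j4^{-j}G_T(2^j)$ is finite almost everywhere. By monotonicity in $R$, almost everywhere $G_T(R)=o(R^2)$ for all $T$.

Now fix such a pair $(k,\xi)$ and a neighborhood $O$ of $\xi$. If $gD$ is not contained in $p^{-1}(O)$, then $go$ lies outside a fixed smaller neighborhood of $\xi$. The ray $[go,\xi)$ then passes within a fixed distance $T$ of $o$. Since $\int_{gD}k^2\le Ck(gx_0)^2$, the integral in Definition 5.3 is at most $C\,G_T(R+C)$. ∎

### 5.3 The sign of the flux

The function $\theta$ on $\mathbb H^2$ extends continuously to the closed disc, with values in $[-\infty,+\infty]$. Put $\psi=\min(\max(\theta,0),1)$. The set
$$W=\{x\in\widehat M:\ 0\le\theta(x)<1\}$$
is a fundamental domain for $\langle\gamma\rangle$. For two positive solutions, define
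$$J(k,k')=k'\,dk-k\,dk'.$$
This form is coclosed, and $|J|\le Ckk'$. The next proof adapts the cutoff argument in the Liouville theorem of Berestycki, Caffarelli and Nirenberg [BCN].

**Lemma 5.5.** *Let $k$ and $k'$ be slow away from $\xi$ and $\xi'$ respectively, and assume $\int_W|d\theta|\,kk'<\infty$. Then $\int_W\langle d\theta,J(k,k')\rangle$ is zero if $\psi(\xi)=\psi(\xi')$, and is strictly positive if $\psi(\xi)>\psi(\xi')$.*

*Proof.* Put $v=k/(k+k')$, so that $J=(k+k')^2dv$. Let $\zeta$ be Lipschitz with compact support. Expanding the identity $\int\langle d(\zeta^2v),J\rangle=0$ gives
$$\|\zeta(k+k')\,dv\|_2\le2\|k\,d\zeta\|_2 .\tag{5.4}$$
Let $\chi_R$ be cutoff functions increasing to $1$, equal to $1$ on $\widehat M_R$, supported in $\widehat M_{2R}$, and satisfying $|d\chi_R|\le C/R$.

**$\mathcal P$1. A test function that is constant near $\xi$ and $\xi'$.** Remove from $[0,1]$ the $\epsilon$-neighborhoods of $\theta(\xi)$ and $\theta(\xi')$. Let $\Psi(x)$ be the Lebesgue measure of the remaining part of $(-\infty,\theta(x)]$. Then $\Psi$ is Lipschitz. It takes a constant value $a$ over a neighborhood of $\xi$, and a constant value $a'$ over a neighborhood of $\xi'$.

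As $\epsilon\to0$, dominated convergence gives
$$a-a'\to\psi(\xi)-\psi(\xi'),\qquad\int\langle d\Psi,J\rangle\to\int_W\langle d\theta,J\rangle .\tag{5.5}$$

Set $\Phi=\Psi-a'-(a-a')v$. Then
$$(k+k')\Phi=(\Psi-a)k+(\Psi-a')k'.$$
Slow growth therefore implies $\eta_R:=\|(k+k')\Phi\,d\chi_R\|_2\to0$. Put $E_R=\|\chi_R(k+k')\,dv\|_2^2$. The identity $\int\langle d(\chi_R^2\Phi),J\rangle=0$ reads
$$(a-a')E_R=\int\chi_R^2\langle d\Psi,J\rangle+2\int\chi_R\Phi\,\langle d\chi_R,J\rangle .\tag{5.6}$$
The first term on the right converges to $\int\langle d\Psi,J\rangle$ as $R\to\infty$.

**$\mathcal P$2. The case $\psi(\xi)=\psi(\xi')$.** Here $a=a'$, and $\Phi=\Psi-a$ vanishes over neighborhoods of both points. By (5.4) with $\zeta=\chi_R\Phi$, the last term of (5.6) is at most
$$4\big(\|k\Phi\,d\chi_R\|_2+\|k\,d\Psi\|_2\big)\,\big\|(k+k')\mathbf 1_{\Phi\ne0}\,d\chi_R\big\|_2$$
in absolute value. The first and third norms tend to zero by slow growth. The second is finite, because $d\Psi$ vanishes over a neighborhood of $\xi$ and $|d\Psi(x)|\le Ce^{-d(o,p(x))}$. Thus $\int\langle d\Psi,J\rangle=0$, and (5.5) concludes this case.

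**$\mathcal P$3. The case $\psi(\xi)>\psi(\xi')$.** For small $\epsilon$ we have $a>a'$. The last term of (5.6) is at most $2\eta_R\sqrt{E_R}$ in absolute value. Hence $E_R$ is bounded, and its limit $E=\int(k+k')^2|dv|^2$ satisfies $(a-a')E=\int\langle d\Psi,J\rangle$. By (5.5),
$$\int_W\langle d\theta,J\rangle=\big(\psi(\xi)-\psi(\xi')\big)E .$$

Suppose that $E=0$. Then $k'$ is a multiple of $k$, so $k$ is slow away from two distinct points. It follows that
$$\int_{\widehat M_R}k^2=o(R^2).\tag{5.7}$$
Inequality (5.4) holds for any pair of positive solutions. Applying it to $(k,k\circ g)$ with $\zeta=\chi_R$ shows that $(k\circ g)/k$ is constant for every $g\in\Gamma$. These constants form a character of $\Gamma$, so $k$ is invariant under $[\Gamma,\Gamma]$.

This subgroup contains a free group of rank two. The orbit of $x_0$ under it therefore has exponentially many points in $\widehat M_R$, and $k$ takes the same value at all of them. By Harnack, this contradicts (5.7). Hence $E>0$. ∎

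### 5.4 Proof of Proposition 5.1

If the proposition fails, there are $f_n$ with $\|f_n\|_2=1$, $q(f_n)\to0$ and $\limsup I(f_n)\le0$. Let $m$ be given by Lemma 5.2. We compute the limit of $I(f_n)$.

For $h=g^{-1}\gamma g$, the invariance of $K$ turns an integral over $D$ involving $h$ into an integral over $gD$ involving $\gamma$. The sets $gD$, with $g\in\langle\gamma\rangle\backslash\Gamma$, tile $\langle\gamma\rangle\backslash\widehat M$. This unfolding and the Harnack inequality give
$$\int\!\!\int_W|d\theta|\,k\,(k\circ\gamma)\,dm=\sum_{h\in\mathcal C}\int_D|d\theta_h(x)|\,K(x,hx)\,dx\le C\sum_{h\in\mathcal C}e^{-d_h}\!\int k(hx_0)\,dm<\infty .\tag{5.8}$$
The finiteness follows from (3.3) and Lemma 5.2(3).

Define $A^R$ and $I^R$ by restricting each $d\theta_h$ to the set where $d(p(x),\operatorname{axis}h)\le R$. By (3.1), (3.3) and equivariance, $\sup_x\|A(x)-A^R(x)\|_{\rm red}\to0$. Thus $I^R(f_n)\to I(f_n)$ as $R\to\infty$, uniformly in $n$.

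For fixed $R$, only finitely many $h$ occur in (5.1), so Lemma 5.2(2) applies. Let $W_R$ be the part of $W$ where $d(p(x),\operatorname{axis}\gamma)\le R$. Unfolding as before,
$$\lim_nI^R(f_n)=2\int_{W_R}\!\int\langle dk,d\theta\rangle\,\big(k\circ\gamma-k\circ\gamma^{-1}\big)\,dm=2\int\!\!\int_{W_R}\langle d\theta,J(k,k\circ\gamma)\rangle\,dm .$$
For the second equality, we substitute $\gamma x$ for $x$ in the term containing $k\circ\gamma^{-1}$. This is allowed because that term is $\gamma$-invariant after integration in $m$. By (5.8) we may let $R\to\infty$, which gives
$$\lim_nI(f_n)=2\int\Big(\int_W\langle d\theta,J(k,k\circ\gamma)\rangle\Big)\,dm(k,\xi).\tag{5.9}$$

For almost every $(k,\xi)$, the function $k$ is slow away from $\xi$. Hence $k\circ\gamma$ is slow away from $\xi'=\gamma^{-1}\xi$. The integrability hypothesis of Lemma 5.5 holds almost everywhere by (5.8). Since $\theta(\xi')=\theta(\xi)-1$, that lemma shows that the inner integral in (5.9) is nonnegative, and is strictly positive when $0<\theta(\xi)<2$.

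By Lemma 5.2(1), the support of the projection of $m$ to $\partial\mathbb H^2$ is $\Gamma$-invariant. The action on the circle is minimal, so this support is the whole circle. The open set $\{0<\theta<2\}$ therefore has positive measure, and (5.9) is strictly positive. This contradicts the choice of $f_n$. ∎

## 6. Bundles of finite rank

It remains to transfer the spectral bound from $\pi_t$ to its approximants. We use the heat semigroup, as in [HMN].

**Lemma 6.1.** *If unitary representations $\sigma_N$ and $\pi$ satisfy $\limsup\|\sigma_N(z)\|\le\|\pi(z)\|$ for all $z\in\mathbb C[\Gamma]$, then $\liminf\lambda_0(\sigma_N)\ge\lambda_0(\pi)$.*

*Proof.* Let $H_T$ be the heat kernel of $\widehat M$. For $x,y\in D$, put $z^T_{x,y}=\sum_gH_T(x,gy)\,g$. The sum of its coefficients is the heat kernel of $M$. By Dini's theorem, $(x,y)\mapsto z^T_{x,y}$ is continuous into $\ell^1(\Gamma)$, so its image is compact.

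For any $\sigma$, the twisted heat operator at time $T$ has kernel $\sigma(z^T_{x,y})$ on $D\times D$. Its kernel at time $1$ is bounded independently of $\sigma$. Splitting the time as $1+(T-2)+1$, we obtain for $T>2$
$$\frac{e^{-T\lambda_0(\sigma)}}{\operatorname{vol}M}\le\sup_{x,y\in D}\|\sigma(z^T_{x,y})\|\le Ce^{-(T-2)\lambda_0(\sigma)},$$
with $C$ independent of $T$ and $\sigma$.

The maps $z\mapsto\|\sigma(z)\|$ are $1$-Lipschitz on $\ell^1(\Gamma)$. The hypothesis therefore holds uniformly on the compact set above, and
$$\limsup_Ne^{-T\lambda_0(\sigma_N)}\le C\operatorname{vol}(M)\,e^{-(T-2)\lambda_0(\pi)} .$$
Take logarithms, divide by $T$ and let $T\to\infty$. ∎

*Proof of Theorem 2.1.* Fix $t=\min(t_0,t_M)$ and take the representations $\sigma_N$ of Theorem 2.3. By Theorem 2.4 and Lemma 6.1, $\liminf\lambda_0(\sigma_N)\ge\lambda_*+bt$. We may take $\delta=bt/2$. ∎

*Proof of Corollary 2.2.* For orientable surfaces of negative Euler characteristic, apply Theorem 2.1 to the universal cover. For non-orientable ones, apply it to the orientation cover and push the bundle forward, which preserves the spectrum.

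For the torus, the Klein bottle and the projective plane, the spectrum of the universal cover starts at $0$. A nontrivial flat line bundle has no parallel section, so its lowest eigenvalue is positive. On the sphere, every flat bundle is trivial. ∎

## Appendix A. Proof of Proposition 4.1

We follow the construction of Louder and Magee [LM], keeping track of the dimension. Let $\mathbf F$ be the free group on $\mathsf x,\mathsf y$, and let $U$ be the representation of $\mathbf F$ given by two independent Haar unitaries of size $N$. Reduced norms on $\mathbf F$ are also written $\|\cdot\|_{\rm red}$. We use four known results.

- **Baumslag's lemma, quantitative form** [LM, Lemma 3.2]. Let $w\in\mathbf F$ be nontrivial, cyclically reduced and not a proper power. Suppose that $\prod_{i=0}^jw^{k_i}g_i=e$, with $\min_i|k_i|>(8j+2)\max_i\max(1,|g_i|/|w|)$. Then some $g_i$ commutes with $w$.
- **Haagerup's inequality** [Haa]. If $z\in\mathbb C[\mathbf F]$ has degree at most $d$, then $\|z\|_{\rm red}\le(d+1)^{3/2}\|z\|_{\ell^2}$.
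- **Chen, Garza-Vargas and van Handel** [CGH, Theorem 1.5], in degree one. There is $c_1>0$ with the following property. Let $\varepsilon\in[1/(c_1\sqrt N),1]$ and $\mu=c_1N\varepsilon^2/\log^2(N\varepsilon^2)$. Let $Q$ have degree one and matrix coefficients of size at most $e^\mu$. Then $\|Q(U)\|\le(1+\varepsilon)\|Q\|_{\rm red}$ outside an event of probability at most $Ne^{-\mu}/(c_1\varepsilon)$.
- **Hastings' theorem** [Has]. Consider the average of the conjugations by $U(\mathsf x)^{\pm1}$ and $U(\mathsf y)^{\pm1}$. Its norm on traceless matrices, for the Hilbert–Schmidt norm, tends to $\sqrt3/2$ in probability.

**$\mathcal P$4. Reduction to genus two.** A surface of genus $\mathsf g$ is a cyclic cover of a surface of genus two, and the cover can be chosen so that the first handle lifts homeomorphically. Thus $\Gamma$ has finite index in the genus two group, with the same first pair $(a_1,b_1)$. The inclusion preserves reduced norms and increases lengths by a bounded factor. It therefore suffices to treat $\mathsf g=2$, with the larger radius $R=\lceil(\log N)^{1/10}\rceil$.

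**$\mathcal P$5. Passing to the free group.** Put $w=[\mathsf x,\mathsf y]$. Define $f:\Gamma\to\mathbf F$ by
$$a_1\mapsto\mathsf x,\qquad b_1\mapsto\mathsf y,\qquad a_2\mapsto w^n\mathsf yw^{-n},\qquad b_2\mapsto w^n\mathsf xw^{-n}.$$
We view $\Gamma$ as the amalgam of $\langle a_1,b_1\rangle$ and $\langle a_2,b_2\rangle$ over $[a_1,b_1]=[a_2,b_2]^{-1}$. The map $f$ is injective on each factor.

Let $g\ne e$ have length at most $L$. It is conjugate either into a factor, or to a cyclically alternating product of elements of the two factors lying outside the amalgamated subgroup. The total length of this product is at most $L$, because moving a power of the commutator to the other factor preserves its length. In the second case, Baumslag's lemma gives $f(g)\ne e$ once $n>10L^2$.

Take $L=4R^2$ and $n=10L^2+1$. Then $f$ is injective on $B_{2R^2}$, and it maps this ball to words of length at most $CR^6$. For $z$ supported in $B_R$, Haagerup's inequality gives
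$$\|f(z)\|_{\rm red}^{2R}=\big\|f\big((z^*z)^R\big)\big\|_{\rm red}\le CR^9\,\big\|(z^*z)^R\big\|_{\ell^2}\le CR^9\,\|z\|_{\rm red}^{2R}.$$
Hence, uniformly in such $z$,
$$\|f(z)\|_{\rm red}\le(1+o(1))\|z\|_{\rm red},\qquad\deg f(z)\le CR^5\le C\sqrt{\log N}.\tag{A.1}$$

**$\mathcal P$6. Halving the degree.** We use the linearization of Pisier, in the quantitative form of Bordenave and Collins [BC, Section 8]. Let $Q$ be a polynomial on $\mathbf F$ of degree at most $2d$ with matrix coefficients, and put $\mathsf q=\|Q\|_{\rm red}$. Write
$$\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix}=\sum_gx_g\otimes g .$$
Then $\|x_g\|\le\mathsf q$. In every unitary representation, the top of the spectrum of this operator equals the norm of $Q$.

Let $B$ be the ball of radius $d$ in $\mathbf F$. For an element $e'$ of length at most $2d$, let $j(e')$ count the pairs $(g,h)\in B^2$ with $g^{-1}h=e'$. The block matrix
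$$\tilde x=\big(x_{g^{-1}h}/j(g^{-1}h)\big)_{g,h\in B}$$
is self-adjoint, of norm at most $|B|\mathsf q$. Let $Q'$ be the product of $(\tilde x+|B|\mathsf q)^{1/2}$ with the column $(g)_{g\in B}$, padded with zeros to be square.

Then $Q'$ has degree at most $d$, and $Q'^*Q'=\sum_gx_g\otimes g+|B|^2\mathsf q$ up to a zero block. Therefore
$$\|Q'(U)\|^2=\|Q(U)\|+|B|^2\mathsf q,\qquad\|Q'\|_{\rm red}^2=(1+|B|^2)\,\mathsf q .$$
For $\varepsilon\le1$, it follows that
$$\|Q'(U)\|\le(1+\varepsilon)\|Q'\|_{\rm red}\quad\Longrightarrow\quad\|Q(U)\|\le(1+6|B|^2\varepsilon)\|Q\|_{\rm red}.$$
Iterating, we reduce a scalar polynomial of degree $d$ to a deterministic polynomial of degree one. The size of the coefficients and the relative error are each multiplied by at most $e^{Cd}$.

**$\mathcal P$7. Choice of the matrices.** For $Q=f(z)$, the factor $e^{Cd}$ is $N^{o(1)}$ by (A.1). Apply the theorem of [CGH] with $\varepsilon=N^{-1/4}$. For each fixed $z$ supported in $B_R$, we obtain
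$$\|U(f(z))\|\le(1+N^{-1/5})\,\|f(z)\|_{\rm red}$$
outside an event of probability at most $\exp(-N^{1/3})$.

The space of such $z$ has dimension at most $e^{CR}$. Its unit sphere for $\|\cdot\|_{\rm red}$ therefore has a $1/R$-net of cardinality $\exp(N^{o(1)})$. With probability tending to one, the bound holds on the whole net. Together with (A.1) and linearity, this gives Proposition 4.1(1) for $\rho_N=U\circ f$.

Since $\rho_N(a_1)=U(\mathsf x)$ and $\rho_N(b_1)=U(\mathsf y)$, Hastings' theorem gives Proposition 4.1(2), also with probability tending to one. ∎

## Appendix B. Symbolic index

| Symbol | Meaning | Section |
|---|---|---|
| $\lambda_0(\sigma)$, $\lambda_*$ | Bottom of the twisted spectrum, and of the spectrum of $\widehat M$ | 2.1 |
| $\pi_0$, $\pi_t$ | Regular representation and its deformation | 2, 3.3 |
| $\mathcal A$, $P_u$ | Algebra of decaying series, average of conjugations | 3.1 |
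| $\theta$, $S$, $A$, $c$ | Coordinate along the axis of $\gamma$, Poincaré series, its differential, its periods | 3.2 |
| $q$, $I$ | Excess energy and first variation | 5.1 |
| $\mathcal K$, $m$ | Normalized positive solutions, limiting measure | 5.2 |
| $W$, $J$ | Fundamental domain of $\langle\gamma\rangle$, current of two solutions | 5.3 |
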